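\documentclass{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{axiom}{Axiom}{\bfseries}{\itshape}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\Loss}{\mathcal{L}}

\title{Randomized Strategy-Proof Voting under Single-Peakedness: Phantom Measures and Optimal Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We characterize all randomized voting rules on an interval that are strategy-proof in expectation for voters with quadratic losses. Unanimity, anonymity and continuity are not assumed. The first two moments of the outcome are integrals against a `phantom measure', which under unanimity reduces to a `grading surface'. The phantom function and grading curve representations of Jennings, Laraki, Puppe and Varloot are the continuous deterministic case, and the new class is strictly larger than the class of their mixtures. We then maximize ex-ante welfare over the whole class. For independent log-concave priors and arbitrary voter weights, the unique maximizer is a deterministic phantom rule. In particular, under the uniform prior the linear median beats every other randomized rule that is strategy-proof in expectation. For other priors, randomization can strictly help. Finally, for i.i.d.\ log-concave priors, the same deterministic rule is asymptotically optimal among all Bayesian incentive compatible rules.
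\end{abstract}

\section{Introduction}

A voting rule is strategy-proof (SP) if no voter can gain from a false report, whatever the others submit. When the alternatives lie on a line and preferences are single-peaked, Moulin \cite{Moulin} determined the deterministic SP rules that depend only on the voters' peaks. Jennings, Laraki, Puppe and Varloot \cite{JLPV} recast his result as follows. Let $S_t(\br)$ be the set of voters whose peak in the profile $\br$ exceeds $t$. A deterministic rule on $[0,1]$ is SP iff it has the form
\begin{equation}\label{curve}
\varphi_\alpha(\br)=\sup\{t\in[0,1] : \alpha_{S_t(\br)}\ge t\}
\end{equation}
for a \emph{phantom function} $\alpha$, that is, a weakly increasing map from coalitions to $[0,1]$. We call these rules \emph{phantom rules}. In the anonymous case $\alpha_S=g(|S|/n)$ for a \emph{grading curve} $g$.

The same authors use this representation to maximize expected welfare. For quadratic losses and a uniform prior they obtain the \emph{linear median} $g(x)=x$, also known as the uniform median \cite{CPS}.

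That optimization is narrower than its economic setting allows. A designer who knows that losses are quadratic need not guard against every single-peaked preference. She can also randomize. Since voters dislike variance, a lottery then acts like a payment, and she might use it to learn how far a voter is from the outcome and not merely on which side. This paper determines which rules become available in this way, and when they are better.

\subsection*{Our Contribution}

We study rules that return a lottery and are strategy-proof in expectation (SPE) for quadratic losses. Every phantom rule is SPE.

First, we characterize all SPE rules, for any number of voters and with no further axiom (Theorem~\ref{thm:main}). Under unanimity, the mean and the second moment of the outcome are
\[
\int_0^1 h(t,S_t(\br))\,dt \qquad\text{and}\qquad \int_0^1 2t\,h(t,S_t(\br))\,dt ,
\]
where $h$ takes values in $[0,1]$ and is increasing in the coalition (Theorem~\ref{thm:surface}). Formula \eqref{curve} is the case $h(t,S)=\ind\{t<\alpha_S\}$. Mixtures of phantom rules correspond to functions $h$ that decrease in $t$, whereas SPE requires no monotonicity in $t$.

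Second, for any prior with atomless marginals, correlated or not, we reduce welfare maximization to a problem with a single voter. We compute the best unanimous rule, and give a necessary and sufficient condition for it to be the best of all SPE rules (Theorem~\ref{thm:anyprior}).

Third, we verify this condition for all independent log-concave priors. The unique optimal SPE rule is then a phantom rule (Theorem~\ref{thm:logconcave}). This extends the optimality of the linear median from the phantom rules to all SPE rules. An example shows that without log-concavity an SPE rule can beat every phantom rule.

Fourth, for i.i.d.\ log-concave priors, weakening the incentive constraint to Bayesian incentive compatibility gains nothing to first order in a large electorate (Theorem~\ref{thm:bayes}).

\subsection*{Further Related Literature}

Deterministic rules for quadratic preferences are characterized by Border and Jordan \cite{BJ} and, allowing discontinuities, by Mass\'o and Moreno de Barreda \cite{MM}. Ehlers, Peters and Storcken \cite{EPS} characterize the randomized rules that are SP for \emph{all} single-peaked expected utilities; on a finite line the unanimous ones are mixtures of deterministic rules \cite{PRSS}. Strategy-proofness in expectation for one fixed loss function is the usual notion in facility location \cite{PT}. We know of no earlier characterization under this notion for several voters with quadratic losses.

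The closest welfare results, besides \cite{JLPV}, are those of Gershkov, Moldovanu and Shi \cite{GMS}. They find the optimal deterministic, anonymous and unanimous rule when utilities are linear in the type. Appendix~\ref{app:linear} extends our optimality result to such utilities. Martimort and Semenov \cite{MS} study dominant-strategy rules for two agents with quadratic losses. For two alternatives, voting is known to be optimal in larger classes of mechanisms \cite{DK,ST}.

With one voter, our problem is one of optimal delegation \cite{AM,AB}. There, Kov\'a\v{c} and Mylovanov \cite{KM} treat variance as a payment and give conditions for the optimum to be deterministic. Kleiner \cite{Kleiner} describes the feasible stochastic mechanisms, and our admissibility condition is a form of his Lemma~1. Such mechanisms need not be mixtures of deterministic ones \cite{He}. We also use the payment identity of Myerson \cite{Myerson}, the comparison of cross derivatives of Laffont and Maskin \cite{LM}, and a hazard rate argument from the theory of money burning \cite{HR}. The main new steps are the passage from one voter to many without any regularity assumption, and the convexity result in Lemma~\ref{lem:convex}.

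\bigskip

Section 2 presents the model and Section 3 the characterizations. Section 4 treats mixtures, anonymity and homogeneity. Section 5 is devoted to welfare, and Section 6 concludes. The Appendix contains the extension to other sets of alternatives and the longer proofs.

\section{Voting Model, Strategy-Proofness in Expectation and its Consequences}

Each voter $i\in N=\{1,\dots,n\}$ has a peak $r_i\in\Lambda=[0,1]$ and suffers the loss $(y-r_i)^2$ from the outcome $y$. A \emph{voting rule} $\varphi$ assigns to each profile $\br\in\Lambda^N$ a lottery on $\R$ with mean $M(\br)$ and finite second moment $Q(\br)$. Outcomes outside $\Lambda$ are allowed, so rules with outcomes in $\Lambda$ are a special case.

A voter with peak $z$ has expected loss $Q-2zM+z^2$. Only the two moments therefore matter to the voters. A pair $(M,Q)$ comes from a lottery on $\R$ iff $M^2\le Q$, and from a lottery on $\Lambda$ iff $M^2\le Q\le M$.

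We write $\one_S$ for the profile in which the members of $S$ vote $1$ and the others vote $0$, with $\one=\one_N$ and $\zero=\one_\emptyset$. The profile $\br\wedge t$ has coordinates $\min(r_i,t)$ if $t\ge0$, and equals $\zero$ if $t<0$.

\subsection{The SPE Axiom}

\begin{axiom}[Strategy-Proofness in Expectation: SPE]
Whenever $\br$ and $\bs$ differ only in the ballot of voter $i$,
\begin{equation}\label{spe}
Q(\br)-2r_iM(\br)\le Q(\bs)-2r_iM(\bs).
\end{equation}
\end{axiom}

\subsection{Consequences of the SPE Axiom}

Throughout this subsection, $\varphi$ is SPE.

\begin{lemma}[Responsiveness]\label{lem:mono}
$M$ is weakly increasing in each ballot. If $\br\le\bs$, and $r_i,s_i\in[a,b]$ for every voter with $r_i\ne s_i$, then
\[
2a\,[M(\bs)-M(\br)]\le Q(\bs)-Q(\br)\le 2b\,[M(\bs)-M(\br)].
\]
In particular, when a single ballot $t$ rises from $a$ to $b$, the change in $Q$ is the Riemann--Stieltjes integral $\int_a^b2t\,dM$.
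\end{lemma}

\begin{proof}
Suppose first that only voter $i$ moves, with $r_i<s_i$. Applying \eqref{spe} in both directions gives $2r_i\Delta M\le\Delta Q\le2s_i\Delta M$, and hence $\Delta M\ge0$. The general inequality follows by moving one voter at a time. For the last claim, add the inequalities over a partition of $[a,b]$ and let the mesh tend to zero. \qed
\end{proof}

Call the change in $M$ caused by a move of one voter the \emph{effect} of that move.

\begin{lemma}[Separation]\label{lem:sep}
The effect of moving voter $i$ from $a$ to $b\ge a$ does not change when another voter $j$ moves within a closed interval disjoint from $[a,b]$.
\end{lemma}

\begin{proof}
Let $[c,d]$ be disjoint from $[a,b]$, at distance $\gamma>0$. Fix the other ballots and view $M$ as a function of $(r_i,r_j)=(u,v)\in[a,b]\times[c,d]$. Put
\[
D(u,v)=M(u,v)-M(a,v)-M(u,c)+M(a,c),
\]
and define $D_Q$ in the same way from $Q$. Apply Lemma~\ref{lem:mono} to voter $i$, then to voter $j$, and integrate by parts:
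\[
D_Q(u,v)=2uD(u,v)-2\int_a^uD(t,v)\,dt=2vD(u,v)-2\int_c^vD(u,t)\,dt .
\]
Since $|u-v|\ge\gamma$, it follows that
\[
|D(u,v)|\le\frac1\gamma\Big(\int_a^u|D(t,v)|\,dt+\int_c^v|D(u,t)|\,dt\Big).
\]
As $M$ is monotone, $|D|$ is bounded by a constant $K$. Iterating the inequality gives
\[
|D(u,v)|\le \frac{K}{k!}\Big(\frac{2(u-a+v-c)}{\gamma}\Big)^k\qquad\text{for all }k.
\]
Hence $D=0$. \qed
\end{proof}

Let $\delta(t)=M(\one\wedge t)$ for $t\in\R$. On $\Lambda$, this is the mean outcome when everybody votes $t$.

\begin{lemma}[Domination]\label{lem:dom}
For every $\epsilon>0$, the effect of moving a voter from $a$ to $b\ge a$ is at most $\delta(b+\epsilon)-\delta(a-\epsilon)$.
\end{lemma}

\begin{proof}
Lower to $b+\epsilon$ all other ballots above that value, and raise to $a-\epsilon$ all those below that value. By Lemma~\ref{lem:sep} the effect is unchanged. Both profiles now lie between $\one\wedge(a-\epsilon)$ and $\one\wedge(b+\epsilon)$, and $M$ is increasing. \qed
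\end{proof}

\section{Characterizations of SPE Voting Rules}

We first treat the general case, then unanimous rules, and finally recover formula \eqref{curve}.

\subsection{Phantom Measure Characterization}

Let $\theta(\br,t)\in\{-,0,+\}^N$ be the vector of the signs of $r_i-t$. This is the $\theta$ function of \cite{JLPV}, with a third value for ties. Sign vectors are ordered coordinatewise, with $-<0<+$.

\begin{definition}[Phantom system]
A phantom system consists of two reals $M_0,Q_0$, a finite Borel measure $\nu$ on $\Lambda$, and a function $h:\Lambda\times\{-,0,+\}^N\to[0,1]$. The function $h(t,\sigma)$ is Borel in $t$ and weakly increasing in $\sigma$, with $h(t,-,\dots,-)=0$ and $h(t,+,\dots,+)=1$. The \emph{phantom measure} of a profile $\br$ is
\[
\nu_{\br}(dt)=h(t,\theta(\br,t))\,\nu(dt).
\]
The system is \emph{admissible} if
\[
\ell(z):=z^2-2zM_0+Q_0-2\int(z-t)^+\,\nu(dt)\ge0\qquad\text{for all }z\in\R.
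\]
\end{definition}

\begin{theorem}[Phantom Measure Characterization]\label{thm:main}
A voting rule is SPE iff there is a phantom system such that, for all $\br$,
\begin{equation}\label{rep}
M(\br)=M_0+\nu_{\br}(\Lambda),\qquad Q(\br)=Q_0+\int2t\,\nu_{\br}(dt).
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] The system can be chosen \emph{canonical}: $M_0=M(\zero)$, $Q_0=Q(\zero)$, $\nu=\nu_{\one}$, and $\nu_{\br}$ is the Stieltjes measure of $t\mapsto M(\br\wedge t)$. A canonical system is admissible.
\item[(ii)] Every admissible system yields, through \eqref{rep}, the moments of an SPE rule.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:main}. \qed
\end{proof}

Thus every SPE rule holds a separate ballot at each threshold $t$, in which a voter only says whether her peak is above, at, or below $t$. The ballot determines which share of the mass $\nu(dt)$ is added to the mean. Each unit added at $t$ raises the second moment by $2t$. A voter likes this exchange exactly when her peak is above $t$, so she votes sincerely at every threshold. Ties matter only at the atoms of $\nu$.

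We will use the following consequence of \eqref{rep}. For all $\br$ and all $z\in\R$,
\begin{equation}\label{ell}
Q(\br)-2zM(\br)+z^2=z^2-2zM_0+Q_0+\int2(t-z)\,\nu_{\br}(dt)\ \ge\ \ell(z),
\end{equation}
with equality if $z\in\Lambda$ and $\br=z\one$. So $\ell(z)$ is the voters' loss when they all have peak $z$.

\subsection{Surface Characterization}

\begin{axiom}[Unanimity]
For all $z\in\Lambda$, the lottery $\varphi(z\one)$ selects $z$ with certainty.
\end{axiom}

\begin{definition}[Grading surface]
A grading surface is a function $h:\Lambda\times2^N\to[0,1]$ that is Borel in $t$ and weakly increasing in $S$, with $h(t,\emptyset)=0$ and $h(t,N)=1$.
\end{definition}

\begin{theorem}[Surface Characterization]\label{thm:surface}
A voting rule is SPE and unanimous iff there is a grading surface $h$ such that, for all $\br$,
\begin{equation}\label{surf}
M(\br)=\int_0^1h(t,S_t(\br))\,dt,\qquad Q(\br)=\int_0^12t\,h(t,S_t(\br))\,dt .
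\end{equation}
The surface is unique up to a null set of thresholds, and every grading surface comes from some rule. It comes from a rule with outcomes in $\Lambda$ iff
\begin{equation}\label{inside}
\int_0^1(2t-1)\,h(t,S)\,dt\le0\qquad\text{for all }S\subseteq N.
\end{equation}
\end{theorem}

\begin{proof}
$\Rightarrow$: Under unanimity, the canonical system has $M_0=Q_0=0$ and $\nu$ equal to Lebesgue measure. Ties occur at finitely many thresholds, so \eqref{rep} becomes \eqref{surf}.

$\Leftarrow$: A surface defines a phantom system with the same $M_0,Q_0,\nu$, in which $\sigma$ is read as the coalition $\{i:\sigma_i=+\}$. Here $\ell(z)$ is the squared distance from $z$ to $\Lambda$. So the system is admissible and Theorem~\ref{thm:main} applies. The rule is unanimous because $\ell$ vanishes on $\Lambda$.

Uniqueness follows from $M(t\one_S)=\int_0^th(u,S)\,du$.

Finally, \eqref{inside} says that $Q\le M$ at the profiles $\one_S$, so it is necessary. It is sufficient because $S_t\supseteq S_{1/2}$ for $t<\frac12$ and $S_t\subseteq S_{1/2}$ for $t>\frac12$, which gives
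\[
Q(\br)-M(\br)\le\int_0^1(2t-1)\,h(t,S_{1/2}(\br))\,dt. \tag*{\qed}
\]
\end{proof}

\subsection{Recovering the Curve Characterization}

A deterministic rule that is SP in the sense of \cite{JLPV} is SPE, and it is continuous by \cite[Lemma~2]{JLPV}. The next statement therefore implies that it has the form \eqref{curve}. The statement itself is essentially known \cite{BJ}; we include it to show how the deterministic theory follows from Theorem~\ref{thm:main}.

\begin{corollary}
A continuous deterministic SPE rule $\varphi:\Lambda^N\to\Lambda$ equals $\varphi_\alpha$, where $\alpha_S=\varphi(\one_S)$.
\end{corollary}

\begin{proof}
Take the canonical system, fix $S$, and let $L(t)=\varphi(t\one_S)$. Since $Q=M^2$, Lemma~\ref{lem:mono} gives
\[
\int_0^t2u\,dL(u)=L(t)^2-L(0)^2=\int_0^t2L(u)\,dL(u)\qquad\text{for all }t.
\]
Hence $L(u)=u$ on the support of $dL=\nu_{\one_S}$. As $L$ is continuous and is constant on each interval outside this support, $\nu_{\one_S}$ is Lebesgue measure on $[\alpha_\emptyset,\alpha_S]$. In particular $\nu$ has no atoms, and \eqref{rep} gives
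\[
\varphi(\br)=\alpha_\emptyset+\int_0^1\ind\{\alpha_\emptyset<t<\alpha_{S_t(\br)}\}\,dt=\int_0^1\ind\{t<\alpha_{S_t(\br)}\}\,dt .
\]
This equals \eqref{curve}, because $t\mapsto\alpha_{S_t(\br)}$ is weakly decreasing. \qed
\end{proof}

The same monotonicity shows that, when $\alpha_\emptyset=0$ and $\alpha_N=1$, the rule $\varphi_\alpha$ has the surface $\ind\{t<\alpha_S\}$.

\section{Additional Properties}

\subsection{Mixtures}

\begin{proposition}
A unanimous SPE rule has the same moments as a probability mixture of unanimous phantom rules iff its surface can be chosen weakly decreasing in $t$.
\end{proposition}

\begin{proof}
$\Rightarrow$: A mixture has the surface $\Pr(\alpha_S>t)$.

$\Leftarrow$: Draw $U$ uniformly from $(0,1)$, and let $\alpha_S$ be the length of the interval $\{t:h(t,S)>U\}$. Then $\alpha$ is a phantom function with $\alpha_\emptyset=0$ and $\alpha_N=1$, and $\Pr(\alpha_S>t)=h(t,S)$ for almost all $t$. \qed
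\end{proof}

\begin{example}\label{ex}
Let $n=2$, and let $h(\cdot,\{1\})=h(\cdot,\{2\})$ be the indicator of $[0,\frac38]\cup[\frac12,\frac58]$. Condition \eqref{inside} holds, so this defines an SPE rule with outcomes in $\Lambda$. It is not a mixture of phantom rules. It selects $\frac38$ at $(\frac12,0)$ and $\frac58$ at $(1,\frac12)$. At $(1,0)$ it selects a lottery with mean $\frac12$ and variance $\frac1{32}$.
\end{example}

\subsection{Anonymity and Homogeneity}

As with grading curves, a single function can serve all electorate sizes.

\begin{proposition}
Consider one unanimous SPE rule for each $n$. Their moments are invariant under permuting and replicating the ballots iff there is a function $H$, independent of $n$, such that the surfaces can be chosen as $H(t,|S|/n)$.
\end{proposition}

\begin{proof}
$\Leftarrow$: The share $|S_t(\br)|/n$ is invariant under both operations.

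$\Rightarrow$: By invariance, $M(t\one_S)$ depends only on $t$ and on $x=|S|/n$. Let $H(\cdot,x)$ be its derivative in $t$. This agrees with each of the countably many surfaces outside one null set, on which we put $H(t,x)=x$. \qed
\end{proof}

For instance, $H(t,x)=\ind\{t<x\}$ is the linear median, and $H(t,x)=x$ is random dictatorship.

\section{Maximizing Social Welfare}

The profile is now drawn from a prior whose marginals have no atoms. Voters have weights $w_i>0$ that sum to $1$. Put
\[
\bar r=\sum_iw_ir_i,\qquad m=\E\bar r,\qquad \kappa=\E\sum_iw_ir_i^2,
\]
and abbreviate $S_t=S_t(\br)$. Maximizing ex-ante welfare means minimizing the social loss
\[
\Loss(\varphi)=\E\sum_iw_i(y-r_i)^2=\kappa+\E[Q(\br)-2\bar rM(\br)].
\]
By Theorem~\ref{thm:main}, the moments of an SPE rule are bounded Borel functions, so $\Loss$ is well defined.

\subsection{Arbitrary Priors}

Call a family $\mathcal W$ of coalitions \emph{increasing} if it is closed under taking supersets. Define
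\[
C(t)=\max_{\mathcal W\text{ increasing}}\E\big[(\bar r-t)\,\ind\{S_t\in\mathcal W\}\big],\qquad \Loss^*=\kappa-2\int_0^1C(t)\,dt .
\]
The function $C$ is continuous, as a maximum of finitely many continuous functions. It satisfies $C(0)=m$, $C(1)=0$ and $C(t)\ge(m-t)^+$.

We have $\bar r>t$ when $S_t=N$, and $\bar r\le t$ when $S_t=\emptyset$. So some maximizer contains $N$ and not $\emptyset$. Let $\mathcal W_t$ be the first such maximizer in a fixed enumeration; it depends on $t$ in a Borel way.

\begin{theorem}[Optimal SPE Rules]\label{thm:anyprior}
\begin{enumerate}
\item[(a)] For admissible $(M_0,Q_0,\nu)$, the least loss over all choices of $h$ is
\begin{equation}\label{reduced}
\kappa+Q_0-2mM_0-2\int C\,d\nu .
\end{equation}
\item[(b)] The least loss of a unanimous SPE rule is $\Loss^*$. It is attained by the surface $\ind\{S\in\mathcal W_t\}$.
\item[(c)] $\Loss^*$ is the least loss of all SPE rules iff $C$ is convex on $\Lambda$. If $C$ is strictly convex, every optimal rule is unanimous.
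\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{rep} and Fubini's theorem,
\begin{equation}\label{lossrep}
\Loss(\varphi)=\kappa+Q_0-2mM_0-2\int\E\big[(\bar r-t)\,h(t,\theta(\br,t))\big]\,\nu(dt).
\end{equation}
Fix $t$. Almost surely no peak equals $t$, and then $h(t,\theta(\br,t))$ is an increasing function of $S_t$ with values in $[0,1]$. Such a function is an average of the indicators of its superlevel sets, which are increasing families. Hence the inner expectation is at most $C(t)$. Equality holds for $h(t,\sigma)=\ind\{\{i:\sigma_i=+\}\in\mathcal W_t\}$. Admissibility does not involve $h$, so (a) follows. Theorem~\ref{thm:surface} then gives (b).

Suppose $C$ is convex. Extend it by $m-t$ for $t<0$ and by $0$ for $t>1$. Since $C(t)\ge(m-t)^+$, the extension is convex on $\R$. Its second derivative is a probability measure $\pi$ on $\Lambda$, and
\[
C(t)=\int(z-t)^+\pi(dz),\qquad\int z\,\pi(dz)=m,\qquad\int z^2\,\pi(dz)=2\int_0^1C(t)\,dt .
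\]
Integrating the definition of $\ell$ against $\pi$ shows that \eqref{reduced} equals $\Loss^*+\int\ell\,d\pi$. Thus every SPE rule satisfies
\[
\Loss(\varphi)\ge\Loss^*+\int\ell\,d\pi\ge\Loss^*.
\]
If $C$ is strictly convex, $\pi$ charges every open subinterval of $\Lambda$. For an optimal rule, the continuous function $\ell\ge0$ must then vanish on $\Lambda$. By \eqref{ell}, this is unanimity.

Suppose $C$ is not convex. Subtract a chord that $C$ exceeds somewhere, and let $c$ be the largest maximizer of the difference between the ends of the chord. For a short interval $[a,b]$ centered at $c$, we get $(b-a)C(c)>\int_a^bC$. Take $M_0=Q_0=0$. Let $\nu$ be Lebesgue measure on $\Lambda$ with the mass of $[a,b]$ moved to $c$. By Jensen's inequality this move can only increase $\ell$, so the triple is admissible. For it, \eqref{reduced} is smaller than $\Loss^*$. \qed
\end{proof}

\begin{remark}
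Admissibility is the feasibility condition for a rule with one voter. So (a) reduces the problem to one of delegation, in which the electorate enters only through $C$. The rules constructed in this proof may use outcomes outside $\Lambda$. The optimal rule of the next subsection does not.
\end{remark}

\subsection{Independent Log-Concave Priors}

Assume that the peaks are independent, and that $r_i$ has a log-concave density $p_i$ with support $\Lambda$. Let $F_i$ be its distribution function and $\bar F_i=1-F_i$. For $0<t<1$, put
\[
e_i^+(t)=\E[r_i-t\mid r_i>t],\qquad e_i^-(t)=\E[t-r_i\mid r_i\le t],
\]
\[
Z_t(S)=\E[\bar r-t\mid S_t=S]=\sum_{i\in S}w_ie_i^+(t)-\sum_{i\notin S}w_ie_i^-(t).
\]
The function $Z_t(S)$ increases with $S$. It is continuous and strictly decreasing in $t$, by Lemma~\ref{lem:lc} in Appendix~\ref{app:convex}. For $S\ne\emptyset,N$, it is positive near $t=0$ and negative near $t=1$; let $\alpha^*_S$ be its zero. Put $\alpha^*_\emptyset=0$ and $\alpha^*_N=1$. Then $\alpha^*$ is a phantom function, and we write $\varphi^*=\varphi_{\alpha^*}$.

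For identically distributed peaks, $\alpha^*_S=g(\sum_{i\in S}w_i)$, where $g$ is the inverse of $e^-/(e^-+e^+)$. This is the grading curve found in \cite{JLPV}.

Since $Z_t(S)$ has the sign of $\alpha^*_S-t$, we have
\begin{equation}\label{CZ}
C(t)=\E[Z_t(S_t)^+],
\end{equation}
and the maximum in $C(t)$ is attained by the family $\{S:\alpha^*_S>t\}$.

\begin{lemma}[Convexity]\label{lem:convex}
For independent log-concave priors and any weights, $C$ is strictly convex on $\Lambda$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:convex}. \qed
\end{proof}

\begin{theorem}[Optimality of a Phantom Rule]\label{thm:logconcave}
For independent log-concave priors, any $n$ and any weights, $\varphi^*$ is the unique SPE rule that minimizes the social loss.
\end{theorem}

\begin{proof}
The surface of $\varphi^*$ is $\ind\{t<\alpha^*_S\}$, so $\Loss(\varphi^*)=\Loss^*$. By Lemma~\ref{lem:convex} and Theorem~\ref{thm:anyprior}(c), $\varphi^*$ is optimal and every optimal rule is unanimous.

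Let $h$ be the surface of an optimal rule. By \eqref{lossrep}, for almost all $t$,
\[
\sum_S\Pr(S_t=S)\,Z_t(S)\,h(t,S)=\sum_S\Pr(S_t=S)\,Z_t(S)^+ .
\]
All these probabilities are positive, so $h(t,S)=\ind\{t<\alpha^*_S\}$ almost everywhere. By \eqref{surf}, the rule has the same mean as $\varphi^*$ and zero variance at every profile. \qed
\end{proof}

For the uniform prior, $e^-(t)=t/2$ and $e^+(t)=(1-t)/2$, so $g(x)=x$.

\begin{corollary}
For independent uniform peaks and equal weights, the linear median is the unique welfare maximizer among all randomized rules that are strategy-proof in expectation.
\end{corollary}

The hypothesis on the prior cannot be dropped.

\begin{proposition}
For two voters with equal weights, there is an i.i.d.\ prior with a positive density under which the rule of Example~\ref{ex} has a smaller loss than every mixture of phantom rules.
\end{proposition}

\begin{proof}
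The loss equals $\E(y-\bar r)^2$ plus a constant. First let the peaks be uniform on $\{0,\frac12,1\}$. For the rule of Example~\ref{ex},
\[
\E(y-\bar r)^2=\tfrac49\cdot\tfrac1{64}+\tfrac29\cdot\tfrac1{32}=\tfrac1{72}.
\]
Now take a phantom rule, and let $a=\alpha_{\{1\}}$. If $a\le\frac12$, the outcome is $a$ at $(1,0)$ and at $(\frac12,0)$, and it is at most $\frac12$ at $(1,\frac12)$. The squared errors at these three profiles add up to at least
\[
(a-\tfrac12)^2+(a-\tfrac14)^2+\tfrac1{16}\ge\tfrac3{32}.
\]
The case $a\ge\frac12$ is symmetric, and the same bound holds with the voters exchanged. So $\E(y-\bar r)^2\ge\frac29\cdot\frac3{32}=\frac1{48}$ for phantom rules and their mixtures.

The moments of all these rules are bounded and Lipschitz in the ballots, with common constants. The strict gap therefore persists for all priors close enough in the weak topology, some of which have positive densities. \qed
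\end{proof}

\begin{remark}
Section~6 of the February 2021 version of \cite{JLPV} asks whether the optimal curve for the uniform prior remains optimal when the total loss is averaged with a larger exponent. It does not, even among phantom rules. Take $n=3$, the phantoms $0,a,\frac23,1$, and $J(a)=\E[(\sum_i(y-r_i)^2)^2]$. The outcome moves with $a$ on the event $B$ that exactly one peak exceeds $a$. Thus
\[
J'(a)=4\Pr(B)\,\E\Big[\sum_i(a-r_i)^2\sum_j(a-r_j)\ \Big|\ B\Big].
\]
At $a=\frac13$, the second sum has conditional mean zero. The expectation is then a covariance, equal to $(2a^3-(1-a)^3)/12=-\frac1{54}$. So raising $a$ improves on the linear median.
\end{remark}

\subsection{Bayesian Incentive Constraints}

Let the peaks be i.i.d.\ with a log-concave density as above, and let the weights be equal.

\begin{axiom}[Bayesian Incentive Compatibility: BIC]
The moments $M$ and $Q$ are Borel. They are integrable under the prior, and also when any one ballot is fixed. For every voter and every peak, a sincere ballot minimizes her expected loss when the others vote sincerely.
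\end{axiom}

Every SPE rule is BIC. We measure a rule by its gain $V(\varphi)=\kappa-m^2-\Loss(\varphi)$ over the constant rule that always selects $m$. Let $\varphi^*_n$ be the rule $\varphi^*$ for $n$ voters.

\begin{theorem}[Asymptotic Bayesian Optimality]\label{thm:bayes}
Let $V_n$ be the supremum of $V$ over all BIC rules for $n$ voters. Then
\[
\lim_{n\to\infty}nV_n=\lim_{n\to\infty}nV(\varphi^*_n)=e^+(m)\,e^-(m).
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:bayes}. \qed
\end{proof}

For the uniform prior the limit is $\frac1{16}$, while the arithmetic mean of the true peaks would give $nV=\frac1{12}$. In a large electorate the linear median therefore secures three quarters of the full-information gain, and no BIC rule secures a larger share in the limit.

\section{Conclusion}

Phantom measures and grading surfaces describe all rules that are strategy-proof in expectation for quadratic losses. These rules go beyond mixtures of phantom rules, and for some priors they raise welfare. For independent log-concave priors they do not: a deterministic phantom rule remains the unique optimum.

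Our arguments need the loss to be affine in the peak, up to a term that does not depend on the outcome. They do not cover the losses $|y-r_i|^q$ with $q\ne2$, for which \cite{JLPV} computes the best phantom rules. We leave that case open, as well as the exact Bayesian optimum for a fixed electorate.

\begin{thebibliography}{99}
\bibitem{AM} R. Alonso and N. Matouschek. Optimal delegation. \emph{Review of Economic Studies} 75, 2008.
\bibitem{AB} M. Amador and K. Bagwell. The theory of optimal delegation with an application to tariff caps. \emph{Econometrica} 81, 2013.
\bibitem{BB} M. Bagnoli and T. Bergstrom. Log-concave probability and its applications. \emph{Economic Theory} 26, 2005.
\bibitem{BJ} K. Border and J. Jordan. Straightforward elections, unanimity and phantom voters. \emph{Review of Economic Studies} 50, 1983.
\bibitem{CPS} I. Caragiannis, A. Procaccia and N. Shah. Truthful univariate estimators. In \emph{ICML}, 2016.
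\bibitem{DK} M. Drexl and A. Kleiner. Why voting? A welfare analysis. \emph{American Economic Journal: Microeconomics} 10, 2018.
\bibitem{EPS} L. Ehlers, H. Peters and T. Storcken. Strategy-proof probabilistic decision schemes for one-dimensional single-peaked preferences. \emph{Journal of Economic Theory} 105, 2002.
\bibitem{GMS} A. Gershkov, B. Moldovanu and X. Shi. Optimal voting rules. \emph{Review of Economic Studies} 84, 2017.
\bibitem{HR} J. Hartline and T. Roughgarden. Optimal mechanism design and money burning. In \emph{STOC}, 2008.
\bibitem{He} W. He, F. Li, J. Li, T. McGovern, J. B. Napp, H. Ye and W. Zheng. Delegation without priors. arXiv:2609.35156, 2026.
\bibitem{JLPV} A. Jennings, R. Laraki, C. Puppe and E. Varloot. New characterizations of strategy-proofness under single-peakedness. arXiv:2102.11686, 2021; \emph{Mathematical Programming} 203, 2024. Numbering refers to the February 2021 version.
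\bibitem{Kleiner} A. Kleiner. Optimal delegation in a multidimensional world. arXiv:2208.11835, version of September 2026.
\bibitem{KM} E. Kov\'a\v{c} and T. Mylovanov. Stochastic mechanisms in settings without monetary transfers: the regular case. \emph{Journal of Economic Theory} 144, 2009.
\bibitem{LM} J.-J. Laffont and E. Maskin. A differential approach to dominant strategy mechanisms. \emph{Econometrica} 48, 1980.
\bibitem{MS} D. Martimort and A. Semenov. The informational effects of competition and collusion in legislative politics. \emph{Journal of Public Economics} 92, 2008.
\bibitem{MM} J. Mass\'o and I. Moreno de Barreda. On strategy-proofness and symmetric single-peakedness. \emph{Games and Economic Behavior} 72, 2011.
\bibitem{Moulin} H. Moulin. On strategy-proofness and single peakedness. \emph{Public Choice} 35, 1980.
\bibitem{Myerson} R. Myerson. Optimal auction design. \emph{Mathematics of Operations Research} 6, 1981.
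\bibitem{PRSS} H. Peters, S. Roy, A. Sen and T. Storcken. Probabilistic strategy-proof rules over single-peaked domains. \emph{Journal of Mathematical Economics} 52, 2014.
\bibitem{PT} A. Procaccia and M. Tennenholtz. Approximate mechanism design without money. \emph{ACM Transactions on Economics and Computation} 1, 2013.
\bibitem{ST} P. Schmitz and T. Tr\"oger. The (sub-)optimality of the majority rule. \emph{Games and Economic Behavior} 74, 2012.
\end{thebibliography}

\appendix

\section{Extension to Losses that are Linear in the Type}\label{app:linear}

Let $A$ be any measurable set of alternatives. Suppose that a voter of type $z\in\Lambda$ has the loss $b(y)-2z\,a(y)$, and has a favorite alternative $\chi(z)$. This covers finitely many alternatives with linear utilities, as in \cite{GMS}.

Given a lottery, let $M$ and $Q$ be the expectations of $a$ and $b$, assumed finite. SPE is again the inequality \eqref{spe}. Lemmas~\ref{lem:mono}--\ref{lem:dom} and the construction of the canonical system use nothing else. The representation \eqref{rep} therefore holds here too; only the statements about admissibility are specific to quadratic losses.

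\begin{theorem}
For independent log-concave priors and any weights, the deterministic rule $\chi\circ\varphi^*$ minimizes the social loss among all SPE rules with outcomes in $A$.
\end{theorem}

\begin{proof}
The map $\chi$ is an SPE rule for one voter. By Lemma~\ref{lem:mono}, the loss of type $z$ from $\chi(t)$ weakly decreases for $t\le z$ and weakly increases for $t\ge z$. Since $\varphi^*$ is SP for all single-peaked preferences, a false ballot can only move its outcome further from the voter's type, on the same side. Hence $\chi\circ\varphi^*$ is SPE.

By Lemma~\ref{lem:convex}, the measure $\pi$ in the proof of Theorem~\ref{thm:anyprior} exists. As in that proof, and by the equality case of \eqref{ell}, every SPE rule satisfies
\begin{align*}
\E[Q-2\bar rM]&\ge Q_0-2mM_0-2\int C\,d\nu=\int[Q(z\one)-2zM(z\one)]\,\pi(dz)\\
&\ge\int[b(\chi(z))-2z\,a(\chi(z))]\,\pi(dz).
\end{align*}
For $\chi\circ\varphi^*$, the second inequality is an equality because $\varphi^*$ is unanimous.

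For the first inequality, note that $\varphi^*(t\one_S)=\min(t,\alpha^*_S)$. So in the canonical system, $\nu_{\one_S}$ equals $\nu$ on $[0,\alpha^*_S)$ and vanishes on $(\alpha^*_S,1]$. Thus, for $\nu$-almost all $t\in(0,1)$, the value of $h$ on the coalition $S$ is $1$ if $Z_t(S)>0$ and $0$ if $Z_t(S)<0$. By \eqref{CZ}, the inner expectation in \eqref{lossrep} equals $C(t)$. At $t=0$ and $t=1$ it equals $C(t)$ for every system. So the first inequality is an equality too. \qed
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

$\Leftarrow$: Assume \eqref{rep}. If voter $i$ reports $s_i$ instead of her peak $r_i$, her expected loss changes by
\[
\int2(t-r_i)\big[h(t,\theta(\bs,t))-h(t,\theta(\br,t))\big]\,\nu(dt).
\]
If $s_i>r_i$, the bracket is nonnegative and vanishes for $t<r_i$. If $s_i<r_i$, it is nonpositive and vanishes for $t>r_i$. In both cases the integral is nonnegative, so the rule is SPE.

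For (ii), take $z=M(\br)$ in \eqref{ell}. Admissibility gives $Q(\br)\ge M(\br)^2$, so a lottery with these moments exists.

\medskip

$\Rightarrow$: Let $\varphi$ be SPE. We construct the canonical system.

\paragraph{Step 1: the measures.}
For each $\br$, the function $L_{\br}(t)=M(\br\wedge t)$ is weakly increasing on $\R$. It equals $M(\zero)$ for $t\le0$ and $M(\br)$ for $t\ge1$. Let $\nu_{\br}$ be its Stieltjes measure, so that
\[
\nu_{\br}((-\infty,t])=L_{\br}(t+)-M(\zero).
\]
This measure is carried by $\Lambda$ and has mass $M(\br)-M(\zero)$.

For $0\le a<b\le1$, passing from $\br\wedge a$ to $\br\wedge b$ only raises ballots within $[a,b]$. Apply Lemma~\ref{lem:mono} along a partition of $\Lambda$ and refine it. This gives $Q(\br)-Q(\zero)=\int2t\,\nu_{\br}(dt)$. So \eqref{rep} holds with $M_0=M(\zero)$ and $Q_0=Q(\zero)$.

\paragraph{Step 2: changing one ballot.}
Let $\br$ and $\bs$ differ only in that $r_i<s_i$. We claim that $\nu_{\bs}-\nu_{\br}$ is a nonnegative measure carried by $[r_i,s_i]$.

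Put $\Delta=L_{\bs}-L_{\br}\ge0$. Clearly $\Delta(t)=0$ for $t\le r_i$. For $t,u\ge r_i$, let $E_t(u)$ be the effect of moving voter $i$ from $r_i$ to $u$ while every other voter $j$ votes $\min(r_j,t)$. Then $\Delta(t)=E_t(\min(s_i,t))$.

Raising $t$ to $t'$ moves the other voters only within $[t,t']$. Lemma~\ref{lem:sep} therefore gives
\begin{equation}\label{Eeq}
E_t(u)=E_{t'}(u)\qquad\text{whenever }r_i\le u<t<t'.
\end{equation}
Taking $u=s_i$ shows that $\Delta$ is constant on $(s_i,\infty)$. Hence $\nu_{\bs}-\nu_{\br}$ is carried by $[r_i,s_i]$.

Next, let $a<b$, with $\delta$ continuous at $a$. We show that $\Delta(a)\le\Delta(b)$. This is already known if $a\le r_i$ or $a>s_i$. Otherwise, for $r_i\le u<a$, Lemma~\ref{lem:mono} and \eqref{Eeq} give
\[
\Delta(b)\ge E_b(u)=E_a(u).
\]
By Lemma~\ref{lem:dom}, $E_a(a)-E_a(u)\le\delta(a+\epsilon)-\delta(u-\epsilon)$. Let $u\uparrow a$ and $\epsilon\downarrow0$ to obtain $\Delta(b)\ge E_a(a)=\Delta(a)$.

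The continuity points of the monotone function $\delta$ are dense. So $t\mapsto\Delta(t+)$ is weakly increasing, which proves the claim.

The signs of $r_i-t$ and $s_i-t$ differ exactly for $t\in[r_i,s_i]$. Changing one ballot at a time, we obtain two properties for arbitrary profiles.
\begin{itemize}
\item \emph{Monotonicity:} if $\br\le\bs$, then $\nu_{\br}\le\nu_{\bs}$.
\item \emph{Locality:} if $\theta(\br,t)=\theta(\bs,t)$ for all $t$ in a Borel set $B$, then $\nu_{\br}$ and $\nu_{\bs}$ agree on all Borel subsets of $B$.
\end{itemize}

\paragraph{Step 3: the function $h$.}
Let $\nu=\nu_{\one}$, and let $T$ be its countable set of atoms. By monotonicity, each $\nu_{\one_S}$ has a Borel density $h_S$ with respect to $\nu$. After a change on a null set, these densities take values in $[0,1]$, increase with $S$, and satisfy $h_\emptyset=0$ and $h_N=1$.

For $t\notin T$, put $h(t,\sigma)=h_{\{i:\sigma_i=+\}}(t)$. For $t\in T$, put
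\[
h(t,\sigma)=\nu_{\br(t,\sigma)}(\{t\})\,/\,\nu(\{t\}),
\]
where voter $i$ votes $0$, $t$ or $1$ in $\br(t,\sigma)$ according as $\sigma_i$ is $-$, $0$ or $+$. By monotonicity, $h$ has the properties required of a phantom system.

We check that $\nu_{\br}(dt)=h(t,\theta(\br,t))\,\nu(dt)$.
\begin{itemize}
\item At $t\in T$, the profiles $\br$ and $\br(t,\theta(\br,t))$ have the same sign vector. By locality they give $\{t\}$ the same mass.
\item Consider the set of $t\notin T\cup\{0,1,r_1,\dots,r_n\}$ with $S_t(\br)=S$. On it $\theta(\br,t)=\theta(\one_S,t)$, so $\nu_{\br}$ has density $h_S$ by locality.
\item The finitely many remaining points are null for $\nu$, and hence for $\nu_{\br}$.
\end{itemize}

\paragraph{Step 4: admissibility.}
We have $\nu_{\zero}=0$ and $\nu_{\one}=\nu$. So equality holds in \eqref{ell} at $\br=\zero$ if $z<0$, at $\br=z\one$ if $z\in\Lambda$, and at $\br=\one$ if $z>1$. In each case $\ell(z)$ is an expected squared distance, so it is nonnegative. \qed

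\section{Proof of Lemma~\ref{lem:convex}}\label{app:convex}

A log-concave density $p$ with support $\Lambda$ is positive and continuous on $(0,1)$, and has finite one-sided derivatives there. Moreover $p/\bar F$ is weakly increasing and $p/F$ is weakly decreasing \cite{BB}. We record some standard consequences, with $p'$ denoting either one-sided derivative.

\begin{lemma}\label{lem:lc}
On $(0,1)$,
\[
p\,e^+<\bar F,\qquad p\,e^-<F,\qquad -p'e^+<p,\qquad p'e^-<p .
\]
Moreover, $e^+$ is strictly decreasing and $e^-$ is strictly increasing.
\end{lemma}

\begin{proof}
Fix $t$ and let $\lambda=p(t)/\bar F(t)$. For $u\ge t$ we have $\bar F(u)\le\bar F(t)\exp(-\lambda(u-t))$. Thus
\[
e^+(t)=\int_t^1\frac{\bar F(u)}{\bar F(t)}\,du<\frac1\lambda,
\]
which is the first inequality. It implies $(e^+)'=-1+pe^+/\bar F<0$.

The third inequality is clear if $p'(t)\ge0$. If $p'(t)=-\eta\,p(t)$ with $\eta>0$, log-concavity gives $p(u)\le p(t)\exp(-\eta(u-t))$. Hence $\bar F(t)\le p(t)/\eta$, so $\eta\le\lambda$ and $\eta\,e^+(t)<1$.

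The statements about $e^-$ follow by reflection. \qed
\end{proof}

Fix $t_0\in(0,1)$, and put
\[
W(S)=\ind\{Z_{t_0}(S)>0\},\qquad\Phi(t)=\E[(\bar r-t)\,W(S_t)].
\]
Then $\Phi\le C$, with equality at $t_0$ by \eqref{CZ}. We show that both one-sided second derivatives of $\Phi$ at $t_0$ are positive.

\paragraph{Step 1: differentiation.}
For a function $G$ of coalitions, let $D_jG(S)=G(S\cup\{j\})-G(S\setminus\{j\})$. Inside expectations, functions of coalitions are evaluated at $S_t$. By independence and the product rule,
\[
\frac d{dt}\E[G]=-\sum_jp_j\,\E[D_jG],\qquad
\frac d{dt}\E[(r_i-t)G]=-\E[G]-\sum_{j\ne i}p_j\,\E[(r_i-t)D_jG].
\]
Let $Y_j=\sum_{i\ne j}w_i(r_i-t)$ and $Y_{jk}=\sum_{i\ne j,k}w_i(r_i-t)$. Then
\[
\Phi'=-\E[W]-\sum_jp_j\,\E[Y_jD_jW],
\]
which is continuous. Differentiating again, from either side,
\begin{equation}\label{second}
\Phi''=\sum_j\E\big[\big((2-w_j)p_j-p_j'Y_j\big)D_jW\big]+\sum_j\sum_{k\ne j}p_jp_k\,\E[Y_{jk}\,D_jD_kW].
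\end{equation}

From now on $t=t_0$. Conditioning on $S_t$, we may replace $Y_j$ and $Y_{jk}$ by $Z^j$ and $Z^{jk}$. These denote the sum defining $Z_t(S_t)$ with the terms of $j$, respectively of $j$ and $k$, omitted.

\paragraph{Step 2: pairs of voters.}
Fix $j\ne k$, and fix the side of $t$ on which each other voter lies. Let $\beta_j$ and $\beta_k$ be the conditional expectations of $D_jW$ and $D_kW$; both are nonnegative. We claim that
\begin{equation}\label{pair}
p_jp_k\,Z^{jk}\,D_jD_kW\ \ge\ -w_kp_j\beta_j-w_jp_k\beta_k .
\end{equation}
As a function of the sides of $j$ and $k$, $W$ is monotone with values $0$ and $1$. There are three cases.
\begin{itemize}
\item \emph{$W$ depends on at most one of the two voters.} Then $D_jD_kW=0$ and \eqref{pair} is clear.
\item \emph{$W=1$ iff both are above $t$.} Then $D_jD_kW=1$, $\beta_j=\bar F_k$ and $\beta_k=\bar F_j$. By the definition of $W$, we have $Z^{jk}>-w_je_j^+-w_ke_k^+$. The bounds $p_je_j^+<\bar F_j$ and $p_ke_k^+<\bar F_k$ give \eqref{pair}.
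\item \emph{$W=1$ iff at least one is above $t$.} Then $D_jD_kW=-1$, $\beta_j=F_k$ and $\beta_k=F_j$. Here $Z^{jk}\le w_je_j^-+w_ke_k^-$. The bounds $p_je_j^-<F_j$ and $p_ke_k^-<F_k$ give \eqref{pair}.
\end{itemize}
Take expectations and add over ordered pairs. Since $\sum_{k\ne j}w_k=1-w_j$, the double sum in \eqref{second} is at least $-2\sum_j(1-w_j)p_j\,\E[D_jW]$. Consequently,
\begin{equation}\label{single}
\Phi''(t_0)\ge\sum_j\E\big[(w_jp_j-p_j'Z^j)\,D_jW\big].
\end{equation}

\paragraph{Step 3: single voters.}
If $D_jW\ne0$, then $D_jW=1$ and $-w_je_j^+<Z^j\le w_je_j^-$. The last two inequalities of Lemma~\ref{lem:lc} then give $p_j'Z^j<w_jp_j$. Since $W(\emptyset)=0$ and $W(N)=1$, some $D_jW$ equals $1$ with positive probability. So the right-hand side of \eqref{single} is positive.

\paragraph{Step 4: conclusion.}
For all small $\epsilon>0$, it follows that
\[
C(t_0+\epsilon)+C(t_0-\epsilon)\ge\Phi(t_0+\epsilon)+\Phi(t_0-\epsilon)>2\Phi(t_0)=2C(t_0).
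\]
As $t_0$ was arbitrary, $C$ minus an affine function never has a local maximum in $(0,1)$. Being continuous, $C$ therefore lies strictly below each of its chords between the endpoints of the chord. \qed

\section{Proof of Theorem~\ref{thm:bayes}}\label{app:bayes}

Let $\psi(x)=e^+(m)$ for $x>m$, and $\psi(x)=-e^-(m)$ for $x\le m$. Then $\E\psi(r_i)=0$, and consequently
\[
v:=\E\psi(r_i)^2=e^+(m)\,e^-(m).
\]
Since $V(\varphi^*_n)\le V_n$, it suffices to prove $\limsup nV_n\le v$ and $\liminf nV(\varphi^*_n)\ge v$.

\paragraph{Upper bound.}
Take a BIC rule with outcome $y$, and put $Y=y-m$. Define
\[
a_i(x)=\E[Y\mid r_i=x],\qquad U_i(x)=\E[2(x-m)Y-Y^2\mid r_i=x].
\]
Then $V=\frac1n\sum_i\E U_i(r_i)$. By BIC, $U_i$ is convex and $2a_i(x)$ is a subgradient at every $x\in\Lambda$. So $a_i$ is bounded and weakly increasing, and $U_i(x)=U_i(m)+2\int_m^xa_i$. Hence
\[
\E U_i(r_i)=U_i(m)+2\int_m^1a_i\bar F-2\int_0^ma_iF .
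\]
The ratio $\bar F/p$ is weakly decreasing, and its conditional mean given $r_i>m$ is $e^+(m)$. The ratio $F/p$ is weakly increasing, and its conditional mean given $r_i\le m$ is $e^-(m)$. Chebyshev's inequality for monotone functions, applied on each side of $m$, gives
\begin{equation}\label{cheb}
\E U_i(r_i)\le U_i(m)+2\,\E[\psi(r_i)Y].
\end{equation}

Fix a small $\epsilon>0$ and let
\[
\rho(x)=\epsilon+(1-\epsilon)\,\frac{\ind\{|x-m|\le\epsilon\}}{2\epsilon\,p(x)},\qquad\beta(x)=\psi(x)+(x-m)\rho(x).
\]
Both functions are bounded. The function $\rho p$ is a probability density with mean $m$, so $\E\rho(r_i)=1$ and $\E\beta(r_i)=0$. By Jensen's inequality, $U_i(m)\le\E[\rho(r_i)U_i(r_i)]$.

Insert this in \eqref{cheb} and average over $i$. With $A=\frac1n\sum_i\rho(r_i)\ge\epsilon$ and $B=\frac1n\sum_i\beta(r_i)$, we obtain
\[
V\le\E[2BY-AY^2]\le\E[B^2/A].
\]
The right-hand side does not depend on the rule. By the Cauchy--Schwarz inequality,
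\[
\big|n\E[B^2/A]-\E\beta(r_1)^2\big|\le\epsilon^{-1}\big(n^2\E B^4\big)^{1/2}\big(\E(A-1)^2\big)^{1/2}.
\]
For fixed $\epsilon$ this tends to $0$, because $\E B^4=O(n^{-2})$ and $\E(A-1)^2=O(n^{-1})$. Thus $\limsup nV_n\le\E\beta(r_1)^2$.

Finally, $p$ is bounded away from zero near $m$, so $\E[(r_1-m)^2\rho(r_1)^2]=O(\epsilon)$. Hence $\E\beta(r_1)^2\to v$ as $\epsilon\to0$.

\paragraph{Lower bound.}
Since $\Loss(\varphi^*_n)=\Loss^*$, equation \eqref{CZ} gives
\[
V(\varphi^*_n)=2\int_0^1\big(\E[Z_t(S_t)^+]-(m-t)^+\big)\,dt ,
\]
with a nonnegative integrand. The variable $Z_t(S_t)$ is an average of $n$ bounded i.i.d.\ terms. Each has mean $m-t$, and its variance tends to $v$ as $t\to m$.

Substitute $t=m+u/\sqrt n$. For fixed $u$, the central limit theorem shows that $\sqrt n\,Z_t(S_t)$ converges in law to $X-u$, where $X$ is normal with mean $0$ and variance $v$. The second moments are bounded, so the expected positive parts converge as well. By Fatou's lemma,
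\[
\liminf_n nV(\varphi^*_n)\ge2\int_{\R}\big(\E(X-u)^+-(-u)^+\big)\,du=\E X^2=v. \tag*{\qed}
\]

\end{document}
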